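\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
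\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Nagai's conjecture for orbifolds]{Counterexamples to Nagai's conjecture for symplectic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a type II degeneration of compact hyper-K\"ahler manifolds of dimension $2n$, and let $\nu_m$ be the nilpotency index of the logarithm of the monodromy on $H^m$.
Nagai conjectured that $\nu_{2k}=k$ for $k\le n$.
We show that this is false for symplectic orbifolds, even if they are simply connected and terminal and all their holomorphic forms are polynomials in the symplectic form.
For every odd $n\ge5$ we construct such a degeneration with
\[
\nu_{2k}=n-1\quad\text{whenever } n<2k<2n.
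\]
Thus the upper bounds $2k-2$ and $n-1$ known for manifolds are attained by orbifolds.
The stronger conjecture of Green--Kim--Laza--Robles fails for orbifolds in every even dimension at least $8$.
For quotients of powers of an abelian surface we find the optimal substitute for their inequality, and we prove both conjectures when the group contains a reflection.
The conjectures for manifolds are not decided here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal X\to\Delta$ be a projective degeneration over the unit disc whose fibers $X_t$, $t\ne0$, are compact hyper-K\"ahler manifolds of dimension $2n$.
Assume that the monodromy is unipotent, let $N_m$ be its logarithm on $H^m(X_t,\bQ)$, and put
\[
\nu_m\coloneqq\max\{j\ge0 : N_m^j\neq0\}.
\]
The degeneration is of \emph{type} I, II, or III according as $\nu_2=0$, $1$, or $2$.
In 2008, Nagai \cite{Nagai08} conjectured that $\nu_2$ determines the indices in all even degrees:
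\begin{equation}\label{eq:Nagai}
\nu_{2k}=k\nu_2\qquad(1\le k\le n).
\end{equation}
Koll\'ar, Laza, Sacc\`a, and Voisin \cite{KLSV18} proved this for types I and III (see also \cite{Soldatenkov20}).
For type II, their work and that of Huybrechts and Mauri \cite{HM23} give $\nu_{2n}=n$ and
\begin{equation}\label{eq:known}
k\le\nu_{2k}\le\min(2k-2,\,n-1)\qquad(2\le k\le n-1).
\end{equation}
In particular, \eqref{eq:Nagai} holds when $n\le4$.
Green, Kim, Laza, and Robles \cite{GKLR22} verified it for all known deformation types, and Mauri \cite{Mauri24} reformulated it as the existence of the perverse--Hodge octahedron.
See \cite{TZ26} for recent work on an arithmetic version.

Much of the Hodge theory of hyper-K\"ahler manifolds extends to singular symplectic varieties (see, e.g., \cite{Matsushita15,Schwald20,Tighe}).
It is therefore natural to ask whether \eqref{eq:Nagai} extends as well.
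Orbifolds are the basic test, since their rational cohomology satisfies Poincar\'e duality, the hard Lefschetz theorem, and the Hodge--Riemann relations.

From now on, a \emph{symplectic orbifold} is a normal complex projective variety $X$ with quotient singularities whose smooth locus carries a holomorphic symplectic form $\sigma$.
We call $X$ \emph{cohomologically irreducible} (cf.~\cite{Matsushita15,Schwald20}) if
\[
\bigoplus_p H^{p,0}(X)=\bC[\sigma]/(\sigma^{n+1}),\qquad \dim X=2n.
\]
This condition, which every hyper-K\"ahler manifold satisfies, excludes trivial counterexamples such as abelian varieties.
A \emph{degeneration} of such orbifolds is a flat projective family over $\Delta$ which is locally trivial over $\Delta\setminus\{0\}$ and has unipotent monodromy.

\subsection{Nilpotency indices of type II degenerations}

Our first main result answers the above question in the negative.

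\begin{theorem}\label{thm:Nagai}
Let $n\ge5$ be odd.
There is a type II degeneration of cohomologically irreducible symplectic orbifolds of dimension $2n$ such that
\[
\nu_{2k}=
\begin{cases}
k, & \text{if } 0<2k<n \text{ or } k=n,\\
n-1, & \text{if } n<2k<2n.
\end{cases}
\]
Its general fiber is simply connected, has terminal singularities, and has no rational cohomology in odd degrees.
In particular, \eqref{eq:Nagai} fails for $(n+1)/2\le k\le n-2$.
\end{theorem}

Taking $n=2k-1$, we see that the failure is as large as \eqref{eq:known} would allow.

\begin{corollary}\label{cor:optimal}
For every $k\ge3$, there is a type II degeneration of cohomologically irreducible symplectic orbifolds of dimension $2n=4k-2$ with $\nu_{2k}=2k-2=n-1$.
\end{corollary}

\begin{remark}\label{rmk:scope}
Theorem~\ref{thm:Nagai} falls short of settling Nagai's conjecture as he stated it, for manifolds.
Our examples are terminal and $\bQ$-factorial, so they have no crepant resolution.
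They do show that a proof for manifolds cannot rely only on properties that they share with manifolds, such as the Hodge theory of the rational cohomology ring, the numbers $h^{p,0}$, or the existence of a Lagrangian fibration over a rational cohomology projective space (see \S\ref{subsec:further}).
\end{remark}

\subsection{Weights of the LLV algebra}

The Looijenga--Lunts--Verbitsky (LLV) algebra is the Lie algebra generated by the Lefschetz $\mathfrak{sl}_2$-triples of all classes in $H^2(X)$ with the hard Lefschetz property.
For a hyper-K\"ahler manifold it is the orthogonal Lie algebra of $\bC\oplus H^2(X,\bC)\oplus\bC$; see \cite{LL97,Verbitsky96}.
Write its weights as $\mu=(\mu_0,\dots,\mu_r)$ in the usual orthonormal coordinates, and set $|\mu|\coloneqq\sum_i|\mu_i|$.
Green, Kim, Laza, and Robles \cite{GKLR22} conjectured that
\begin{equation}\label{eq:GKLR}
|\mu|\le n\quad\text{for every weight $\mu$ of } H^*(X,\bC).
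\end{equation}
They state this for highest weights, which is equivalent because $|\cdot|$ is convex and invariant under the Weyl group.
Inequality \eqref{eq:GKLR} implies \eqref{eq:Nagai}, and it also implies a bound on $b_2(X)$ \cite{KL20}.

The orbifolds in Theorem~\ref{thm:Nagai} have the form
\[
X_G\coloneqq(A\otimes_\bZ\Lambda)/G,
\]
where $A$ is an abelian surface, $\Lambda$ is a lattice of rank $n\ge2$, and $G\subset\GL(\Lambda)$ is a finite group.
When $X_G$ is cohomologically irreducible, it has $b_2=6$ and the expected LLV algebra $\mathfrak{so}_8$, and a degeneration of $A$ gives a type II degeneration of $X_G$ (see \S\ref{sec:prel}).
Our second main result describes what remains true in this class.

\begin{theorem}\label{thm:weights}
Let $X_G$ be a cohomologically irreducible quotient as above, and consider the type II degeneration of \S\ref{subsec:monodromy}.
\begin{enumerate}[label=\emph{(\arabic*)}]
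\item We have $\nu_{2n}=n$, and \eqref{eq:known} holds. In particular, \eqref{eq:Nagai} holds if $n\le4$.
\item Every weight $\mu$ of $H^*(X_G,\bC)$ satisfies
\[
|\mu|\le\max(n,\,2n-3).
\]
\item If $G$ contains a reflection, or equivalently, if $X_G$ is not terminal, then both \eqref{eq:Nagai} and \eqref{eq:GKLR} hold.
\item For every $n\ge4$, there is a group $G$ such that $X_G$ is cohomologically irreducible, simply connected, and terminal, and has a weight with $|\mu|=2n-3$.
\end{enumerate}
\end{theorem}

Hence, in this class, Nagai's equality first fails in dimension $10$, and \eqref{eq:GKLR} first fails in dimension $8$.

\begin{remark}\label{rmk:idea}
The logarithm of the monodromy of $X_G$ is the raising operator of an $\mathfrak{sl}_2(\bC)$-action commuting with $G$.
This turns both theorems into statements about which of the spaces
\[
\big(\ext^{a_1}V\otimes\ext^{a_2}V\otimes\ext^{a_3}V\otimes\ext^{a_4}V\big)^G,\qquad V=\Hom(\Lambda,\bC),
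\]
are nonzero.
A reflection imposes a parity condition along its root, and averaging over all reflections gives $a_1\le a_2+a_3+a_4$, which implies both conjectures.
For the counterexamples, we modify the symmetric group so that the exterior powers of $V$ stay irreducible and distinct, while the cubic form $\sum x_i^3$ transforms by the determinant.
It then gives an invariant with $(a_1,\dots,a_4)=(n-1,0,1,1)$.

Torus quotients were used earlier by Matsushita \cite{Matsushita15} to produce Lagrangian fibrations whose base is not Fano; see also \cite{Schwald20}.
The translation of Nagai's conjecture into inequalities for weights is due to \cite{GKLR22}.
\end{remark}

The paper is organized as follows.
In \S\ref{sec:prel} we express the monodromy and the LLV weights of $X_G$ through invariant tensors.
In \S\ref{sec:inequalities} we bound the multidegrees of these tensors and deduce Theorem~\ref{thm:weights}(1)--(3).
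The counterexamples are constructed in \S\ref{sec:examples}, where we prove Theorem~\ref{thm:Nagai} and Theorem~\ref{thm:weights}(4).

\section{Preliminaries}\label{sec:prel}

Throughout, $A$ is a complex abelian surface, $\Lambda$ is a lattice of rank $n\ge2$, and $G\subset\GL(\Lambda)$ is a finite group.
We put
\[
T\coloneqq A\otimes_\bZ\Lambda\simeq A^n,\qquad X_G\coloneqq T/G,\qquad U\coloneqq H^1(A,\bC),\qquad V\coloneqq\Hom(\Lambda,\bC).
\]
Fix a $G$-invariant Euclidean inner product on $\Hom(\Lambda,\bR)$ and an orthonormal basis $v_1,\dots,v_n$.
In particular, all exterior powers of $V$ are self-dual.

\subsection{Cohomology and invariant tensors}

We have $H^*(X_G,\bC)=H^*(T,\bC)^G$ and $H^*(T,\bC)=\ext^*(U\otimes V)$, compatibly with Hodge structures.
A basis $u_1,\dots,u_4$ of $U$ splits $U\otimes V$ into four copies of $V$, and hence gives a multigrading.

\begin{definition}
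For $a=(a_1,\dots,a_4)\in\{0,\dots,n\}^4$, set $|a|\coloneqq\sum_i a_i$ and
\[
I_G(a)\coloneqq\big(\ext^{a_1}V\otimes\ext^{a_2}V\otimes\ext^{a_3}V\otimes\ext^{a_4}V\big)^G.
\]
We say that $a$ \emph{occurs} for $G$ if $I_G(a)\ne0$.
\end{definition}

With this notation,
\begin{equation}\label{eq:decomposition}
H^m(X_G,\bC)=\bigoplus_{|a|=m}I_G(a).
\end{equation}
The set of occurring multidegrees is stable under permuting the entries.
By self-duality, it is also stable under $a\mapsto\bar a\coloneqq(n-a_1,\dots,n-a_4)$, because $\ext^{n-j}V\simeq\ext^jV\otimes\det V$ and $(\det V)^{\otimes2}$ is trivial.

The tensor product of a nonzero holomorphic $2$-form on $A$ with the inner product is a $G$-invariant symplectic form $\sigma$ on $T$.
No nontrivial element of $G$ fixes a divisor pointwise, so $X_G$ is a symplectic orbifold.
Moreover,
\[
H^{p,0}(X_G)\simeq\bigoplus_{i+j=p}\Hom_G(\ext^iV,\ext^jV).
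\]
By Schur's lemma, $X_G$ is cohomologically irreducible if and only if the following holds.

\begin{assumption}\label{assum}
The representations $\ext^jV$, $0\le j\le n$, of $G$ are irreducible and pairwise nonisomorphic.
\end{assumption}

Under this assumption, $(\Sym^2V)^G$ is a line and $(\ext^2V)^G=0$, so that
\begin{equation}\label{eq:H2}
H^2(X_G,\bC)\simeq\ext^2U.
\end{equation}

We call $g\in G$ a \emph{reflection} if $\rank(g-\id)=1$ on $V$.

\begin{lemma}\label{lemma:terminal}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item The orbifold $X_G$ is terminal if and only if $G$ contains no reflection.
\item If some $g\in G$ does not have $1$ as an eigenvalue, then $X_G$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Reid--Tai criterion \cite{Reid87}, a quotient by a finite linear group without quasi-reflections is terminal if and only if every nontrivial element has age greater than $1$.
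Here the age of an element with eigenvalues $e^{2\pi i\theta_j}$, $0\le\theta_j<1$, is $\sum_j\theta_j$.
At any of its fixed points in $T$, an element $g$ acts on the tangent space as on two copies of $\Lambda\otimes\bC$.
It therefore has $2\rank(g-\id)$ eigenvalues different from $1$, and this multiset is stable under conjugation.
So its age is $\rank(g-\id)$.
Since all of $G$ fixes the origin, the assertion follows.

(2) Write $T=\bC^{2n}/\Gamma$.
By Armstrong's theorem \cite{Armstrong68}, $\pi_1(X_G)$ is the quotient of $\Gamma\rtimes G$ by the subgroup $F$ generated by the elements having a fixed point in $\bC^{2n}$.
Clearly $G\subset F$.
If $g-\id$ is invertible, then $\gamma g$ has a fixed point for every $\gamma\in\Gamma$, so $\Gamma\subset F$ as well.
\end{proof}

\subsection{Monodromy via a representation of \texorpdfstring{$\mathfrak{sl}_2(\bC)$}{sl2}}\label{subsec:monodromy}

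Let $E$ be a fixed elliptic curve, and let $E_t$ be the elliptic curve $y^2=x^3+x^2+t$, which has a nodal degeneration at $t=0$.
Put $A_t\coloneqq E_t\times E$.
The group $G$ acts fiberwise on the abelian scheme with fibers $A_t\otimes\Lambda$, so the quotients form a locally trivial projective family.
This family is algebraic in $t$.
Taking its closure in a projective space over the $t$-line and restricting to a small disc around $0$, we obtain a degeneration of $X_G$.

By the Picard--Lefschetz formula, the monodromy on $U$ is $\id+N$, where, in a suitable basis,
\[
Nu_2=u_1,\qquad Nu_1=Nu_3=Nu_4=0.
\]

\begin{lemma}\label{lemma:index}
For this degeneration, if $H^m(X_G,\bC)\neq0$, then
\[
\nu_m=\max\{a_1-a_2 : |a|=m,\ a\text{ occurs for }G\}.
\]
Under Assumption~\ref{assum}, the degeneration is of type II.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak{gl}(U)$ acts on $\ext^*(U\otimes V)$ by derivations that commute with $G$, and $N_m$ is the action of $N$.
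Complete $N$ to an $\mathfrak{sl}_2$-triple whose neutral element is $\mathrm{diag}(1,-1,0,0)$.
This element acts on $I_G(a)$ as the scalar $a_1-a_2$.
In a finite-dimensional representation of $\mathfrak{sl}_2(\bC)$, the largest $j$ for which the $j$-th power of the raising operator is nonzero equals the largest weight.
The formula follows from \eqref{eq:decomposition}.
By \eqref{eq:H2}, the largest weight on $H^2$ is $1$.
\end{proof}

\subsection{The LLV algebra}

Keep Assumption~\ref{assum}.
Let $\theta_{is}$ denote multiplication by $u_i\otimes v_s$ on $\ext^*(U\otimes V)$, and let $\partial_{is}$ be the dual contraction.
The operators
\[
\sum_s\theta_{is}\theta_{js},\qquad \sum_s\theta_{is}\partial_{js}-\frac n2\delta_{ij},\qquad \sum_s\partial_{is}\partial_{js}
\]
commute with $G$.
They define an action of $\mathfrak{so}(U\oplus U^*)=\ext^2U\oplus\mathfrak{gl}(U)\oplus\ext^2U^*$, namely the $n$-th tensor power of its spin representation $\ext^*U$.

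By \eqref{eq:H2}, the first family spans the cup products with $H^2(X_G,\bC)$.
Each nondegenerate element of $\ext^2U$ lies in an $\mathfrak{sl}_2$-triple of $\mathfrak{so}(U\oplus U^*)$ whose neutral element acts on $H^m$ as $m-2n$, and these triples generate the Lie algebra.
The degenerate elements have vanishing $2n$-th power.
Hence the complex LLV algebra of $X_G$ is $\mathfrak{so}(U\oplus U^*)$.

In the coordinates given by the diagonal of $\mathfrak{gl}(U)$, the space $I_G(a)$ has weight $b=(a_i-n/2)_i$.
The orthogonal representation $\bC\oplus H^2\oplus\bC$ used in \eqref{eq:GKLR} is the half-spin representation $\ext^{\mathrm{even}}U$.
Its weights are
\[
\pm\tfrac12(1,1,1,1),\quad\pm\tfrac12(1,1,-1,-1),\quad\pm\tfrac12(1,-1,1,-1),\quad\pm\tfrac12(1,-1,-1,1).
\]
Thus, in the coordinates of \eqref{eq:GKLR}, the weight $\mu(a)$ of $I_G(a)$ is given by the inner products of $b$ with these four vectors:
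\begin{equation}\label{eq:mu}
2\mu(a)=\big(|a|-2n,\ a_1+a_2-a_3-a_4,\ a_1-a_2+a_3-a_4,\ a_1-a_2-a_3+a_4\big).
\end{equation}

\begin{definition}
The \emph{excess} of a multidegree $a$ is
\[
e(a)\coloneqq\max_i\Big(a_i-\sum_{j\ne i}a_j\Big)=2\max_i a_i-|a|.
\]
\end{definition}

\begin{lemma}\label{lemma:norm}
For every $a\in\{0,\dots,n\}^4$, we have
\[
|\mu(a)|=\max\Big(\max_i|2a_i-n|,\ n+e(a),\ n+e(\bar a)\Big).
\]
\end{lemma}

\begin{proof}
The left-hand side is the maximum of the sixteen sums $\pm\mu_0\pm\mu_1\pm\mu_2\pm\mu_3$.
By \eqref{eq:mu}, the eight sums with an even number of minus signs are the numbers $\pm2b_i=\pm(2a_i-n)$.
The other eight are the numbers
\[
\pm\Big(b_i-\sum_{j\neq i}b_j\Big)=\pm\Big(n+a_i-\sum_{j\ne i}a_j\Big).
\]
Replacing $a$ by $\bar a$ changes $b$ to $-b$, which gives the formula.
\end{proof}

Since $|2a_i-n|\le n$, inequality \eqref{eq:GKLR} holds for $X_G$ exactly when every occurring multidegree has nonpositive excess.

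\section{Inequalities for invariant tensors}\label{sec:inequalities}

\subsection{Consequences of cohomological irreducibility}

\begin{lemma}\label{lemma:general}
Keep Assumption~\ref{assum}, and suppose that $a$ occurs for $G$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item If two entries of $a$ vanish, then the other two are equal.
\item If one entry of $a$ is $n$ and another is $0$, then the other two have sum $n$.
\item We have $e(a)\le\max(0,n-3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
I_G(i,j,0,0)\simeq\Hom_G(\ext^iV,\ext^jV),\qquad I_G(n,0,i,j)\simeq\Hom_G(\ext^{n-i}V,\ext^jV).
\]
So (1) and (2) follow from Schur's lemma.

For (3), we may assume that $e(a)=a_1-a_2-a_3-a_4>0$.
By (1), at least two of $a_2,a_3,a_4$ are positive.
If $a_1\le n-1$, this gives $e(a)\le n-3$.
If $a_1=n$, then all three are positive, since otherwise (2) would give $e(a)=0$.
So again $e(a)\le n-3$.
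\end{proof}

\subsection{Groups containing a reflection}

The next proposition does not require $G$ to be generated by reflections.

\begin{proposition}\label{prop:reflection}
Suppose that $V$ is an irreducible representation of $G$ and that $G$ contains a reflection.
Then $e(a)\le0$ for every $a$ that occurs for $G$.
\end{proposition}

\begin{proof}
Let $R$ be the set of reflections in $G$.
For $s\in R$, let $P_s\coloneqq(\id-s)/2$ be the orthogonal projection of $V$ onto the root line of $s$.
The sum of the $P_s$ commutes with $G$ and has trace $|R|$, so
\begin{equation}\label{eq:average}
\sum_{s\in R}P_s=\frac{|R|}{n}\id_V.
\end{equation}

Give $\mathcal E\coloneqq\bigotimes_{i=1}^4\ext^{a_i}V$ the induced Hermitian inner product.
Let $D_{i,s}$ be the operator on $\mathcal E$ obtained by letting $P_s$ act as a derivation on the $i$-th factor.
Choose an orthonormal basis of $V$ containing a root of $s$.
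In the corresponding monomial basis of $\mathcal E$, the operator $D_{i,s}$ is diagonal, with eigenvalue $1$ if the root appears in the $i$-th factor and $0$ otherwise.
The reflection $s$ multiplies a monomial by $(-1)^{d_1+d_2+d_3+d_4}$, where $d_i$ is this eigenvalue.

Now take a unit vector $\xi\in I_G(a)$.
Since $s\xi=\xi$, every monomial in $\xi$ has $d_1+d_2+d_3+d_4$ even.
As $d_i\in\{0,1\}$, this forces $d_1\le d_2+d_3+d_4$.
Hence
\[
\big\langle(D_{2,s}+D_{3,s}+D_{4,s}-D_{1,s})\xi,\xi\big\rangle\ge0\quad\text{for every }s\in R.
\]
By \eqref{eq:average}, the sum $\sum_sD_{i,s}$ is the scalar $a_i|R|/n$.
Summing over $s$ therefore gives $a_1\le a_2+a_3+a_4$.
The other three inequalities follow by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weights}(1)--(3)}

\begin{proof}
(1) The multidegree $(k,0,k,0)$ occurs for $0\le k\le n$.
So $\nu_{2k}\ge k$ by Lemma~\ref{lemma:index}.
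Let $a$ be an occurring multidegree with $|a|=2k$.
We always have $a_1-a_2\le n$.
If equality holds, then $(a_1,a_2)=(n,0)$, and Lemma~\ref{lemma:general}(2) gives $k=n$.
Thus $\nu_{2n}=n$, and $\nu_{2k}\le n-1$ for $k<n$.

Suppose next that $k\ge2$ and $a_1-a_2\ge2k-1$.
Then $2a_2+a_3+a_4\le1$, so $a_2$ and one of $a_3,a_4$ vanish.
Lemma~\ref{lemma:general}(1) gives $a_1=a_3+a_4\le1$, a contradiction.
This proves \eqref{eq:known}.
When $n\le4$, the two sides of \eqref{eq:known} coincide.

(2) Apply Lemma~\ref{lemma:general}(3) to $a$ and $\bar a$, and use Lemma~\ref{lemma:norm}.

(3) The equivalence of the two hypotheses is Lemma~\ref{lemma:terminal}(1).
By Proposition~\ref{prop:reflection}, every occurring $a$ satisfies $e(a)\le0$ and $e(\bar a)\le0$.
So \eqref{eq:GKLR} follows from Lemma~\ref{lemma:norm}.
If $|a|=2k$, then $e(a)\le0$ gives $a_1-a_2\le a_1\le k$.
Hence $\nu_{2k}\le k$, and equality holds by (1).
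\end{proof}

\section{The counterexamples}\label{sec:examples}

\subsection{The groups}

Let $n\ge4$, and let
\[
\Lambda\coloneqq\Big\{x\in\bZ^{n+1}:\sum_ix_i=0\Big\}
\]
be the root lattice of $W\coloneqq\fS_{n+1}$.
We identify $V$ with $\Lambda\otimes\bC$ by means of the standard inner product.
Define a subgroup of $\GL(\Lambda)$ by
\[
G_n\coloneqq
\begin{cases}
\{\pm w: w\in\fA_{n+1}\}, & \text{if $n$ is odd},\\
\{\sgn(w)\,w: w\in\fS_{n+1}\}, & \text{if $n$ is even}.
\end{cases}
\]

We use the following standard facts (see \cite[Lectures~4 and~5]{FH91}).
The $W$-module $\ext^jV$ is the irreducible module of the hook partition $(n+1-j,1^j)$, and
\begin{equation}\label{eq:twist}
\ext^jV\otimes\sgn\simeq\ext^{n-j}V.
\end{equation}
An irreducible $W$-module that is not isomorphic to its twist by $\sgn$ stays irreducible on $\fA_{n+1}$.
Two such modules have isomorphic restrictions only if they are isomorphic or differ by this twist.

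\begin{lemma}\label{lemma:groups}
The orbifold $X_{G_n}$ is cohomologically irreducible, terminal, and simply connected.
\end{lemma}

\begin{proof}
We first check Assumption~\ref{assum}.
Suppose that $n$ is odd.
Then $j\ne n-j$ for all $j$, so each $\ext^jV$ is irreducible under $\fA_{n+1}$, and the only isomorphisms among these restrictions are between $\ext^jV$ and $\ext^{n-j}V$.
The element $-\id\in G_n$ acts on these two modules by opposite signs.

Suppose that $n$ is even.
Then $w\mapsto\sgn(w)w$ identifies $W$ with $G_n$.
By \eqref{eq:twist}, the $G_n$-module $\ext^jV$ corresponds to the hook with leg $j$ for even $j$, and to the hook with leg $n-j$ for odd $j$.
These hooks are all different.

Next, we show that $G_n$ contains no reflection.
If $w\in\fA_{n+1}$ is nontrivial and has $c$ cycles, then $\rank(w-\id)=n+1-c$ is positive and even.
For any $w\in W$, the multiplicity of the eigenvalue $-1$ on $V$ is the number of cycles of even length.
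Hence
\[
\rank(-w-\id)\ge n-\lfloor(n+1)/2\rfloor=\lfloor n/2\rfloor\ge2.
\]
So $X_{G_n}$ is terminal by Lemma~\ref{lemma:terminal}(1).

Finally, $G_n$ contains $-\id$ if $n$ is odd, and a cycle of length $n+1$ if $n$ is even.
Neither has the eigenvalue $1$ on $V$, so Lemma~\ref{lemma:terminal}(2) applies.
\end{proof}

The invariants of $G_n$ can be read off from those of $W$.
Write $a^\vee\coloneqq(n-a_1,a_2,a_3,a_4)$.

\begin{lemma}\label{lemma:compare}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item Let $n$ be odd. Then $a$ occurs for $G_n$ if and only if $|a|$ is even and at least one of $a$, $a^\vee$ occurs for $W$.
\item Let $n$ be even and $|a|$ odd. Then $a$ occurs for $G_n$ if and only if $a^\vee$ occurs for $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal E\coloneqq\bigotimes_i\ext^{a_i}V$.
The element $-\id$ acts on $\mathcal E$ as $(-1)^{|a|}$.
By \eqref{eq:twist}, the $\sgn$-isotypic part of $\mathcal E$ has the same dimension as $I_W(a^\vee)$.
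For (1), note that the $\fA_{n+1}$-invariants of $\mathcal E$ are the sum of its trivial and $\sgn$-isotypic parts under $W$.
For (2), note that the $G_n$-invariants are precisely the $\sgn$-isotypic part.
\end{proof}

\begin{proposition}\label{prop:cubic}
For $1\le j\le n-1$, the multidegree $(n-1,0,j,j)$ occurs for $G_n$.
\end{proposition}

\begin{proof}
For $v\in V$, define $M_v\in\End(V)$ by
\[
\langle M_vx,y\rangle=\sum_{i=1}^{n+1}v_ix_iy_i\qquad(x,y\in V),
\]
where $\langle\,,\rangle$ is the standard bilinear form.
The map $v\mapsto M_v$ is $W$-equivariant.
It is nonzero, since $\langle M_vv,v\rangle=n^3-n$ for $v=(n,-1,\dots,-1)$.

For $1\le j\le n-1$, the Lie algebra $\mathfrak{gl}(V)$ acts faithfully on $\ext^jV$.
Composing with this action, we get a nonzero $W$-equivariant map $V\to\End(\ext^jV)$.
Thus $(1,0,j,j)$ occurs for $W$.

Now $(1,0,j,j)=a^\vee$ for $a=(n-1,0,j,j)$, and $|a|=n-1+2j$ is even for odd $n$ and odd for even $n$.
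In both cases, Lemma~\ref{lemma:compare} shows that $a$ occurs for $G_n$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:Nagai} and Theorem \ref{thm:weights}(4)}

\begin{proof}[Proof of Theorem~\ref{thm:Nagai}]
Let $n\ge5$ be odd, and take the degeneration of $X_{G_n}$ from \S\ref{subsec:monodromy}.
By Lemmas~\ref{lemma:groups} and~\ref{lemma:index}, it is of type II, and its general fiber is cohomologically irreducible, terminal, and simply connected.
The odd cohomology vanishes because $-\id\in G_n$.
Theorem~\ref{thm:weights}(1) gives $\nu_{2n}=n$, and $k\le\nu_{2k}\le n-1$ for $1\le k<n$.

Suppose that $n<2k<2n$, and put $j\coloneqq k-(n-1)/2$.
Then $1\le j\le n-1$, and $(n-1,0,j,j)$ has total degree $2k$.
Proposition~\ref{prop:cubic} and Lemma~\ref{lemma:index} give $\nu_{2k}\ge n-1$, so $\nu_{2k}=n-1$.

Suppose that $2k<n$, and let $a$ occur for $G_n$ with $|a|=2k$.
The group $W$ acts irreducibly on $V$ and contains reflections, so Proposition~\ref{prop:reflection} applies to it.
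If $a^\vee$ occurred for $W$, we would have $n-a_1\le a_2+a_3+a_4$, that is, $n\le2k$.
Hence $a$ occurs for $W$ by Lemma~\ref{lemma:compare}(1), and Proposition~\ref{prop:reflection} gives $a_1\le k$.
Therefore $\nu_{2k}=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}(4)]
Take $G=G_n$, which has the required properties by Lemma~\ref{lemma:groups}.
By Proposition~\ref{prop:cubic}, the multidegree $a=(n-1,0,1,1)$ occurs.
Formula \eqref{eq:mu} gives
\[
\mu(a)=\Big(-\frac{n-1}2,\ \frac{n-3}2,\ \frac{n-1}2,\ \frac{n-1}2\Big),
\]
so $|\mu(a)|=2n-3$.
\end{proof}

\subsection{Further discussions and examples}\label{subsec:further}

\begin{example}
For $n=5$, the group $G_5=\{\pm1\}\times\fA_6$ gives a degeneration of tenfolds with
\[
(\nu_2,\nu_4,\nu_6,\nu_8,\nu_{10})=(1,2,4,4,5).
\]
The monodromy has a Jordan block of size $5$ on $H^6$, where \eqref{eq:Nagai} allows size at most $4$.
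The responsible weight is $(-2,1,2,2)$.
\end{example}

\begin{remark}
The second projection $A_t=E_t\times E\to E$ induces a Lagrangian fibration
\[
X_G\longrightarrow B\coloneqq(E\otimes\Lambda)/G.
\]
We have $H^{p,q}(B)\simeq\Hom_G(\ext^pV,\ext^qV)$.
So under Assumption~\ref{assum}, the base $B$ has the rational cohomology of $\bP^n$.
If $G$ contains no reflection, then $E\otimes\Lambda\to B$ is \'etale in codimension one, and $K_B$ is torsion.
Otherwise the ramification divisor is nonzero and $K_B$ is not pseudo-effective.
By Theorem~\ref{thm:weights}(3), only the first case can give counterexamples.
\end{remark}

Our examples have a finite cover by an abelian variety that is \'etale in codimension one.
They are thus not irreducible symplectic varieties in the stricter sense of Greb--Kebekus--Peternell \cite{GKP16}, which imposes the condition on holomorphic forms on all such covers.
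This leaves the following question.

\begin{question}
Does \eqref{eq:Nagai} hold for cohomologically irreducible symplectic orbifolds whose smooth locus is simply connected?
\end{question}

\end{document}
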